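\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\sqrt{-1}\,}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\td}{td}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Possible exponents of $2$-multiarrangements]{The possible exponents of $2$-multiarrangements and the balls of multiplicity lattices}
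\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{multiarrangements; exponents; multiplicity lattices; critically fixed rational maps}
\subjclass[2020]{32S22, 52C35, 37F10}

\begin{abstract}
For every multiplicity we determine all the exponents that occur on complex
$2$-arrangements, and we prove that each occurs on a smooth locus of the expected
codimension. We deduce exactly which balls occur in multiplicity lattices.
We also prove that the arrangements with a nontrivial ball of the largest possible
radius form a countable dense subset of the moduli space.
\end{abstract}

\maketitle

\section{Introduction}

Let $V=\CC^2$ and $S=\CC[x,y]$. By an \emph{arrangement} we mean an ordered collection
$\AAA=(H_1,\ldots,H_n)$ of $n\ge3$ distinct lines through the origin of $V$. We write
$\alpha_i$ for a linear form with kernel $H_i$. A \emph{multiplicity} is an element
$\mu$ of $\Lambda=\NN^n$, where $\NN=\ZZ_{\ge0}$, and its size is $|\mu|=\sum_i\mu_i$.
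The \emph{derivation module} of the $2$-multiarrangement $(\AAA,\mu)$ is
\[
D(\AAA,\mu)=\{\theta\in S\partial_x\oplus S\partial_y \mid
\theta(\alpha_i)\in\alpha_i^{\mu_i}S \text{ for all } i\}.
\]
By Ziegler \cite{Z}, it has a homogeneous basis whose polynomial degrees $d_1\le d_2$
satisfy $d_1+d_2=|\mu|$. These degrees are the \emph{exponents}. Knowing them amounts to
knowing the difference
\[
\Delta_\AAA(\mu)=d_2-d_1 .
\]

Ziegler observed that the exponents depend on the position of the lines. This dependence
matters for Terao's conjecture, since Yoshinaga's criterion \cite{Y} decides the freeness
of a $3$-arrangement from the exponents of a $2$-multiarrangement; see \cite{AS} for a
recent use. Wakamiko \cite{W} settled the case of three lines. Wakefield and Yuzvinsky
\cite{WY} found the exponents of a general arrangement with given $\mu$, listed some
$\mu$ for which the position is irrelevant, and gave families of examples in which the
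exponents jump. Abe and Numata \cite{AN} fixed $\AAA$ instead. Their main theorem says that
every finite connected component of the support of $\Delta_\AAA$ is a ball in $\Lambda$, whose
radius is the value of $\Delta_\AAA$ at the center. Abe \cite{A} then showed that the
radius is at most $n-2$. Later work concerns the case of equality and universal
derivations \cite{AMRW}, the matrices of Wakefield and Yuzvinsky \cite{Ma1}, type $B_2$
\cite{Ma2}, and positive characteristic \cite{TU}. These results do not tell us which
balls exist, which exponents are possible for a given $\mu$, or how many arrangements have them.

We answer these three questions for all $n$ and all $\mu$. The answers involve a single
integer $\rho(\mu)$, the minimum of three elementary expressions
(Definition \ref{def:rho}). If $\rho(\mu)<0$, the exponents are those found in \cite{WY}.
Otherwise $\Delta_\AAA(\mu)$ takes precisely the values $0\le r\le\rho(\mu)$ with
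$r\equiv|\mu|\pmod 2$, and a value $r\ge1$ is taken on a smooth locus of codimension $r-1$
(Theorems \ref{thm:values} and \ref{thm:strata}). This gives the complete list of balls
(Theorem \ref{thm:balls}). Moreover Abe's bound is attained nontrivially on a dense set of
arrangements (Theorem \ref{thm:dense}). Thus no open set of arrangements has the
multiplicity lattice of a very general one when $n\ge4$.

Our method is to regard a derivation as a rational self-map of $\PP^1$ for which the lines
are fixed points of prescribed local degrees. This lets us use several ideas from complex dynamics.
For existence we apply a theorem of Cordwell, Gilbertson, Nuechterlein, Pilgrim and Pinella
\cite{CGNPP}. For smoothness we adapt Thurston's contraction argument for quadratic
differentials \cite{DH}, whose use for transversality is due to Epstein; see \cite{BE}.
For density we combine Strebel differentials with the blowing up of arcs of Pilgrim and
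Tan Lei \cite{PT}, and with a quasiconformal fixed point argument of the kind used in \cite{BLU}.

Section \ref{sec:def} fixes the notation, Section \ref{sec:main} contains the statements,
and Section \ref{sec:proof} their proofs. In Section \ref{sec:app} we sharpen Abe's bound,
give a freeness criterion, classify extremal multiarrangements by planar graphs, and
say what remains open.

\section{Definition and Notation}\label{sec:def}

We regard the lines $H_i$ as points of $\PP^1=\PP(V)$. Let $M$ be the moduli space of
arrangements up to linear isomorphism, that is, of $n$ distinct ordered points of $\PP^1$.
It is a smooth irreducible variety of dimension $n-3$. For $r\ge0$ with
$r\equiv|\mu|\pmod2$ we put
\[
M_r(\mu)=\{\AAA\in M\mid\Delta_\AAA(\mu)=r\},\qquad
M_{\ge r}(\mu)=\{\AAA\in M\mid\Delta_\AAA(\mu)\ge r\}.
\]
We write $\Delta$ for $\Delta_\AAA$ when $\AAA$ is understood.

\begin{definition}\label{def:rho}
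For $\mu\in\Lambda$, let $k=k(\mu)$ be the number of nonzero entries and $\max\mu$ the
largest entry. Put $\varepsilon=1$ if some entry equals $1$, and $\varepsilon=0$ otherwise.
We define
\[
\rho(\mu)=\min\{\,k-2,\ \ |\mu|-2\max\mu,\ \ |\mu|-2k+2\varepsilon\,\}.
\]
\end{definition}

The distance on $\Lambda$ is $|\mu-\nu|=\sum_i|\mu_i-\nu_i|$, and \emph{neighbors} are
elements at distance one. As in \cite{AN}, we put
\[
B(\mu,r)=\{\nu\in\Lambda\mid |\mu-\nu|<r\},\qquad
\Lambda'=\{\mu\in\Lambda\mid\Delta(\mu)>0\},
\]
and we form the connected components of $\Lambda'$ by joining neighbors.
A \emph{peak of height $r$} is a point at which $\Delta$ attains its maximum $r$ on a
finite component. For $\mu\in\Lambda'$, let $\theta_\mu$ be the basis element of
$D(\AAA,\mu)$ of lower degree. It is unique up to a scalar.

A nonzero homogeneous derivation $\theta=f\partial_x+g\partial_y$ defines a rational map
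$\phi_\theta=[f:g]\colon\PP^1\to\PP^1$. We call $\theta$ \emph{primitive} if $f$ and $g$ are
coprime. Every rational map comes from a primitive derivation of the same degree, unique up
to a scalar. The Euler derivation $x\partial_x+y\partial_y$ gives the identity. For
$\mu\in\Lambda'$ we write $\phi_\mu$ for $\phi_{\theta_\mu}$.

\begin{definition}
Let $\phi$ be a nonconstant rational map. Let $\mu^\phi_i$ be the local degree of $\phi$ at
$H_i$ if $\phi(H_i)=H_i$, and $0$ otherwise. We put
\[
\mu^\phi=(\mu^\phi_1,\ldots,\mu^\phi_n),\qquad r_\phi=|\mu^\phi|-2\deg\phi .
\]
\end{definition}

\begin{example}
For the identity, $\mu^\phi=\one=(1,\ldots,1)$ and $r_\phi=n-2$. For
$\AAA=(0,\infty,1,-1)$ and $\phi(z)=z^3$, we have $\mu^\phi=(3,3,1,1)$ and
$r_\phi=2=\rho(\mu^\phi)$. This is Ziegler's example of jumping exponents.
\end{example}

Finally, let $U\subset\CC^n$ be the set of tuples $(z_1,\ldots,z_n)$ with distinct entries.
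Such a tuple defines the arrangement with $\alpha_i=x-z_iy$, and $U\to M$ is smooth and
surjective. When working on $U$ we set $y=1$ and $x=z$. A derivation of degree $d$ then
becomes a pair $(f,g)$ in the space $P_d$ of polynomials in $z$ of degree at most $d$.

\begin{definition}
Let $2\le r\le|\mu|$ with $r\equiv|\mu|\pmod2$, and let $d=(|\mu|-r)/2$. We define a matrix $T_r$ of
polynomial functions on $U$ by
\[
T_r\colon P_d\oplus P_d\to\bigoplus_{i=1}^n\CC[t]/(t^{\mu_i}),\qquad
(f,g)\mapsto\bigl(f(z_i+t)-z_i\,g(z_i+t)\bigr)_i .
\]
Its kernel is the part of $D(\AAA,\mu)$ of degree $d$.
\end{definition}

The matrix $T_2$ is square. Up to a choice of coordinates it is the matrix studied in \cite{WY}.

\section{Main Results}\label{sec:main}

The first two theorems describe $\Delta_\AAA(\mu)$ as a function of $\AAA$.

\begin{theorem}\label{thm:values}
Let $0\ne\mu\in\Lambda$.
\begin{enumerate}
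\item If $\rho(\mu)<0$, then $\Delta_\AAA(\mu)=-\rho(\mu)$ for every $\AAA$.
\item If $\rho(\mu)\ge0$, then
\[
\{\Delta_\AAA(\mu)\mid\AAA\in M\}
=\{r\in\ZZ\mid 0\le r\le\rho(\mu),\ r\equiv|\mu|\ (\mathrm{mod}\ 2)\}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:strata}
Let $0\le r\le\rho(\mu)$ and $r\equiv|\mu|\pmod2$.
\begin{enumerate}
\item The locus $M_r(\mu)$ is smooth of pure codimension $\max\{r-1,0\}$ in $M$, and its
closure is $M_{\ge r}(\mu)$.
\item If $r\ge2$, then $M_{\ge r}(\mu)$ is normal and Cohen--Macaulay, and its singular locus
is $M_{\ge r+2}(\mu)$. The ideal of its preimage in $U$ is generated by the maximal minors of $T_r$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:values}(1) is contained in \cite[Section 2]{WY}, and the case $r\le1$ of
Theorem \ref{thm:strata} is the main theorem of \cite{WY}. The inequality $\Delta\le k-2$ is
Abe's \cite{A}. We reprove these facts along the way.

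\begin{example}
For $\mu=(5,5,4,3,3,2)$ we have $\rho(\mu)=4$ and $\dim M=3$. The exponents are $(11,11)$
outside a normal surface. They are $(10,12)$ at the smooth points of this surface, and
$(9,13)$ at its singular points, which form a nonempty finite set.
\end{example}

The next theorem identifies the balls of Abe and Numata and says which of them occur.

\begin{theorem}\label{thm:balls}
\leavevmode
\begin{enumerate}
\item Fix $\AAA$. The assignment $\phi\mapsto B(\mu^\phi,r_\phi)$ is a bijection from the
nonconstant rational maps with $r_\phi>0$ to the finite components of $\Lambda'$. On this
ball, $\Delta(\nu)=r_\phi-|\nu-\mu^\phi|$. In particular $\one$ is always a peak of height $n-2$.
\item Let $\mu\neq\one$ and $r\ge1$. Then $\mu$ is a peak of height $r$ for some arrangement
if and only if $r\le\rho(\mu)$ and $r\equiv|\mu|\pmod 2$. In that case the arrangements with
this property form a dense Zariski open subset of $M_r(\mu)$, and hence a smooth variety of
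pure dimension $n-2-r$.
\end{enumerate}
\end{theorem}

So for each $\mu\ne\one$ only finitely many arrangements have $\mu$ as a peak of the largest
height $n-2$. As $\mu$ varies, however, they appear everywhere.

\begin{theorem}\label{thm:dense}
Let $E\subset M$ be the set of arrangements having a peak $\mu$ of height $n-2$ with all
$\mu_i\ge2$. Then $E$ is countable, and it is dense in $M$ for the classical topology.
\end{theorem}

\section{Proofs of Main Results}\label{sec:proof}

\subsection{Rational maps and the upper bound}

We fix $\AAA$ in this subsection.

\begin{lemma}\label{lem:least}
Let $\theta$ be primitive, and let $e$ be the least degree of a nonzero homogeneous multiple
of $\theta$ in $D(\AAA,\mu)$. Then $2e<|\mu|$ if and only if $\mu\in\Lambda'$ and
$\phi_\mu=\phi_\theta$. In that case $\Delta(\mu)=|\mu|-2e$.
\end{lemma}

\begin{proof}
If $2e<|\mu|$, then $d_1\le e<d_2$. So $\mu\in\Lambda'$, the multiple of degree $e$ lies in
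$S\theta_\mu$, and $\phi_\mu=\phi_\theta$. Conversely, if $\phi_\mu=\phi_\theta$, then
$\theta_\mu\in S\theta$ because $\theta$ is primitive. Hence $e=d_1<|\mu|/2$.
\end{proof}

\begin{lemma}\label{lem:ball}
For a nonconstant rational map $\phi$,
\[
\{\nu\in\Lambda'\mid\phi_\nu=\phi\}=B(\mu^\phi,r_\phi),
\]
and $\Delta(\nu)=r_\phi-|\nu-\mu^\phi|$ on this set.
\end{lemma}

\begin{proof}
Let $\theta=f\partial_x+g\partial_y$ be primitive with $\phi_\theta=\phi$. The polynomial
$\theta(\alpha_i)=\alpha_i(f,g)$ vanishes along $H_i$ to order exactly $\mu^\phi_i$. So the
least degree of a multiple of $\theta$ in $D(\AAA,\nu)$ is
$e=\deg\phi+\sum_i\max\{\nu_i-\mu^\phi_i,0\}$. This gives
$|\nu|-2e=r_\phi-|\nu-\mu^\phi|$, and Lemma \ref{lem:least} applies.
\end{proof}

We call a rational map \emph{trivial} if it is constant or the identity.

\begin{lemma}\label{lem:trivial}
Let $\mu\ne0$. If $\rho(\mu)<0$, then $\Delta(\mu)=-\rho(\mu)$ and $\phi_\mu$ is trivial.
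If $\rho(\mu)\ge0$ and $\mu\in\Lambda'$, then $\phi_\mu$ is not trivial. Moreover,
$\mu\in\Lambda'$ with $\phi_\mu$ constant holds exactly when $2\max\mu>|\mu|$.
\end{lemma}

\begin{proof}
A nonzero constant derivation kills at most one $\alpha_i$, and each $\alpha_i$ is killed by
one. So the least degree of a multiple of a constant derivation in $D(\AAA,\mu)$ is
$|\mu|-\max\mu$. For the Euler derivation the least degree is $|\mu|-k+1$. By Lemma
\ref{lem:least}, the map $\phi_\mu$ is defined and constant exactly when $2\max\mu>|\mu|$, and then
$\Delta(\mu)=2\max\mu-|\mu|$. It is defined and equal to the identity exactly when $|\mu|<2k-2$,
and then $\Delta(\mu)=2k-2-|\mu|$.

In the first case $|\mu|>2(|\mu|-\max\mu)\ge2k-2$, and $|\mu|\ge2k$ if $\varepsilon=0$. Hence
$\rho(\mu)=|\mu|-2\max\mu$. In the second case $\varepsilon=1$ and
$\rho(\mu)=|\mu|-2k+2$. If neither case holds, then $k\ge2$ and all three terms in
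Definition \ref{def:rho} are nonnegative.
\end{proof}

For the rest of this subsection and the next we work on $U$. Given
$(f,g)\in D(\AAA,\mu)$ of degree $d$, we put
\[
p_i=f-z_ig,\qquad W=f'g-fg'=p_i'g-p_ig' .
\]
Then $(z-z_i)^{\mu_i}$ divides $p_i$. Hence $(z-z_i)^{\mu_i-1}$ divides $W$ when $\mu_i\ge1$.
Also $\deg W\le2d-2$.

\begin{lemma}\label{lem:upper}
If $\rho(\mu)\ge0$, then $\Delta(\mu)\le\rho(\mu)$.
\end{lemma}

\begin{proof}
We may assume $\Delta(\mu)>0$. Let $\theta_\mu=(f,g)$ have degree $d$, so that
$\Delta(\mu)=|\mu|-2d$. By Lemma \ref{lem:trivial} the map $f/g$ is not trivial. Thus $d\ge1$, and
the polynomials $W$, $p_i$ and $R=zg-f$ are nonzero. Counting the zeros of $W$ and of $p_i$
gives $|\mu|-k\le2d-2$ and $\max\mu\le d$. It remains to show $k\le d+\varepsilon$.

The polynomial $R=(z-z_i)g-p_i$ vanishes at $z_i$ whenever $\mu_i\ge1$, so $k\le d+1$. Suppose
that $k=d+1$ and $\varepsilon=0$. Then $\deg R=d+1$, and $g$ has degree $d$ and the same
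leading coefficient $c$ as $R$. So $R'-g$ has degree $d$, with leading coefficient $dc\neq0$. But
$R'(z_i)=g(z_i)$ whenever $\mu_i\ge2$, so $R'-g$ has $d+1$ zeros. This is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:strata}}

The main step is the following transversality statement.

\begin{lemma}\label{lem:trans}
Let $\rho(\mu)\ge0$, and consider a point of $U$ at which $\Delta(\mu)=r\ge2$. Then the vectors
$(\partial T_r/\partial z_i)\,\theta_\mu$, for $1\le i\le n$, span $\coker T_r$ at that point.
\end{lemma}

\begin{proof}
Write $T=T_r$, $\theta_\mu=(f,g)$, $\phi=f/g$ and $Q=\prod_i(z-z_i)^{\mu_i}$. The kernel of $T$
is spanned by $\theta_\mu$. So the cokernel has dimension $|\mu|-(2d+1)=r-1$.

We first construct linear forms on the cokernel. For $h\in P_{r-2}$ and
$s=(s_i)\in\bigoplus_i\CC[t]/(t^{\mu_i})$, put
\[
\ell_h(s)=\sum_i\Res_{z=z_i}\frac{h(z)\,g(z)\,s_i(z-z_i)}{Q(z)}\,dz .
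\]
For $f_1,g_1\in P_d$ we have $f_1g-g_1f=(f_1-z_ig_1)g-g_1p_i$. Therefore
\[
\ell_h\bigl(T(f_1,g_1)\bigr)=\sum_i\Res_{z_i}\frac{h\,(f_1g-g_1f)}{Q}\,dz=0,
\]
because the numerator has degree at most $r-2+2d=\deg Q-2$. So $\ell_h$ is a linear form on
$\coker T$.

The vector $(\partial T/\partial z_i)\theta_\mu$ has $i$th component $(p_i'-g)(z_i+t)$, and its other
components vanish. Since $W=p_i'g-p_ig'$, the value of $\ell_h$ on it is $A_i-B_i$, where
\[
A_i=\Res_{z_i}\frac{hW}{Q}\,dz,\qquad B_i=\Res_{z_i}\frac{hg^2}{Q}\,dz .
\]
We claim that if $A_i=B_i$ for all $i$, then $h=0$. As $\dim P_{r-2}=r-1$, the claim shows
that the $\ell_h$ are all the linear forms on $\coker T$, and that no nonzero one kills all our
vectors. So it proves the lemma.

Suppose that $h\ne0$ and $A_i=B_i$ for all $i$. By Lemma \ref{lem:trivial} the map $\phi$ is not
trivial, so $q=hW/Q$ is nonzero. It has at most simple poles, all among the $z_i$, and it is
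$O(z^{-4})$ at infinity. Hence $q$ is integrable on $\CC$, and
\begin{equation}\label{eq:q}
q(z)=\sum_i\frac{A_i}{z-z_i}.
\end{equation}
For general $w\in\CC$, consider the form
\[
\omega=\frac{hg^2}{Q\,(\phi-w)}\,dz .
\]
It is regular at infinity, since $hg^2/Q=O(z^{-2})$ and $w\neq\phi(\infty)$. Since $W=g^2\phi'$, its
residue at a point $\zeta\in\phi^{-1}(w)$ is $q(\zeta)/\phi'(\zeta)^2$. Its residue at $z_i$ is
$B_i/(z_i-w)$, because
\[
\frac{hg^2}{Q}\left(\frac1{\phi-w}-\frac1{z_i-w}\right)
=-\frac{p_i}{Q}\cdot\frac{hg}{(\phi-w)(z_i-w)}
\]
is regular at $z_i$. There are no other poles. The residue theorem and \eqref{eq:q} now give
\begin{equation}\label{eq:push}
\sum_{\phi(\zeta)=w}\frac{q(\zeta)}{\phi'(\zeta)^2}=\sum_i\frac{B_i}{w-z_i}=q(w).
\end{equation}

Integrating with respect to area and changing variables, we obtain
\[
\int_\CC|q(w)|\ \le\ \int_\CC\ \sum_{\phi(\zeta)=w}\frac{|q(\zeta)|}{|\phi'(\zeta)|^2}
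\ =\ \int_\CC|q(\zeta)| .
\]
So the triangle inequality is an equality for almost every $w$. This means that each term on the left of
\eqref{eq:push} is a nonnegative real multiple of $q(w)$. The rational function
$q(\phi(z))\phi'(z)^2/q(z)$ is therefore real almost everywhere, and so it is a nonzero constant.

By Lemma \ref{lem:ball} we have $|\mu^\phi|>2\deg\phi\ge\deg\phi+1$, while $\phi$ has at most
$\deg\phi+1$ fixed points. Hence $\phi$ fixes some $z_i$ with local degree $m\ge2$. Let
$o\ge-1$ be the order of $q$ at $z_i$. The order of $q(\phi)\phi'^2/q$ at $z_i$ is
\[
mo+2(m-1)-o=(m-1)(o+2)>0 .
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strata}]
Since $U\to M$ is smooth and surjective, we may replace $M$ by $U$. Let $r\ge2$, and let
$X_r\subset U$ be the subscheme defined by the maximal minors of $T_r$. The kernel of $T_r$ is zero
if $\Delta(\mu)<r$, and has dimension $(\Delta(\mu)-r)/2+1$ otherwise. So the support of $X_r$ is
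$M_{\ge r}(\mu)$.

Near a point of $M_r(\mu)$, invert a minor of size $2d+1$. The ideal of $X_r$ is then generated by
the $r-1$ entries of the Schur complement. Their differential is the map
$\xi\mapsto(\partial_\xi T_r)\theta_\mu\in\coker T_r$, which is surjective by Lemma
\ref{lem:trans}. Thus $X_r$ is smooth of codimension $r-1$ along $M_r(\mu)$.

Applying this to $r+2,r+4,\ldots$, and using Lemma \ref{lem:upper}, we see that $M_{\ge r+2}(\mu)$ has
codimension at least $r+1$. The matrix $T_r$ has $2d+2$ columns and $2d+r$ rows. By Eagon and
Northcott \cite{EN}, every component of $X_r$ has codimension at most $r-1$, and $X_r$ is
Cohen--Macaulay if equality holds for all components. Consequently $M_r(\mu)$ is dense in $X_r$, and $X_r$ is
Cohen--Macaulay and smooth in codimension one. By Serre's criterion it is reduced and normal.
At a point of $M_{\ge r+2}(\mu)$ the kernel of $T_r$ has dimension at least two. All maximal minors then
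vanish to order at least two, so $X_r$ is singular there.

Finally let $r\le1$. By Lemma \ref{lem:upper} and the case just treated, $M_{\ge r+2}(\mu)$ is a proper closed subset.
Its complement $M_r(\mu)$ is open and dense.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:values} and \ref{thm:balls}}

A rational map is \emph{critically fixed} if it fixes each of its critical points. We use the following result.

\begin{theorem}[{\cite[Theorem 1]{CGNPP}}]\label{thm:cgnpp}
Let $d\ge2$, and let $\nu_1,\ldots,\nu_l$ be integers with $2\le\nu_j\le d$ and
$\sum_j(\nu_j-1)=2d-2$. There is a critically fixed rational map of degree $d$ with $l$ critical
points, of local degrees $\nu_1,\ldots,\nu_l$, if and only if $l\le d$.
\end{theorem}

Such a map has $d+1$ distinct fixed points. Indeed, a multiple fixed point is parabolic, and so
it would attract a critical point with infinite orbit \cite[\S10]{Mi}.

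\begin{proof}[Proof of Theorem \ref{thm:values}]
Part (1) is in Lemma \ref{lem:trivial}. By Lemma \ref{lem:upper}, it remains to realize each
$r$ listed in (2). The case $r=0$ follows from Theorem \ref{thm:strata}. Let $r\ge1$ and
$d=(|\mu|-r)/2$. The condition $1\le r\le\rho(\mu)$ gives
\[
k\ge3,\qquad|\mu|\le2d+k-2,\qquad\max\mu\le d,\qquad d\ge k-\varepsilon\ge2 .
\]
Increase the nonzero entries of $\mu$ one unit at a time, never beyond $d$. If $\varepsilon=1$,
leave one entry equal to $1$ untouched. In this way we can reach a multiplicity $\nu$ with
$|\nu|=2d+k-2$, since
\[
(k-1)d+1=2d+k-2+(k-3)(d-1).
\]

Let $l$ be the number of entries $\nu_i\ge2$. Then $l\le k-\varepsilon\le d$, and the sum of $\nu_i-1$
over these entries is $2d-2$. Let $\phi$ be a map given by Theorem \ref{thm:cgnpp}. For $\nu_i\ge2$,
let $H_i$ be the corresponding critical point. For $\nu_i=1$, choose the $H_i$ among the other
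fixed points, which is possible because $k\le d+1$. For $\nu_i=0$, choose any further points.
The primitive derivation of $\phi$ has degree $d<|\mu|/2$ and lies in
$D(\AAA,\nu)\subset D(\AAA,\mu)$. By Lemma \ref{lem:least}, $\Delta_\AAA(\mu)=|\mu|-2d=r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balls}]
(1) Let $\nu,\nu'\in\Lambda'$ be neighbors with $|\nu'|=|\nu|+1$. Then $\theta_{\nu'}$ lies in
$D(\AAA,\nu)$ and has degree at most $|\nu|/2$. So it is a multiple of $\theta_\nu$. Hence $\phi_\nu$
is the same map for all $\nu$ in one component of $\Lambda'$.

If this map is constant, then $2\max\nu>|\nu|$ by Lemma \ref{lem:trivial}. Increasing the largest entry
indefinitely shows that the component is infinite. If it is a nonconstant map $\phi$, then the
component is $B(\mu^\phi,r_\phi)$ by Lemma \ref{lem:ball}, since balls are connected. By the same
lemma, each nonconstant $\phi$ with $r_\phi>0$ arises from exactly one component.

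(2) If $\mu\ne\one$ is a peak of height $r$, then $\phi_\mu$ is not trivial by (1). So
$r\le\rho(\mu)$ by Lemmas \ref{lem:trivial} and \ref{lem:upper}.

Conversely, let $1\le r\le\rho(\mu)$ and $r\equiv|\mu|\pmod 2$. Then $M_r(\mu)$ is nonempty and of pure
codimension $r-1$. For $\AAA\in M_r(\mu)$ the map $\phi_\mu$ is not trivial. By (1), $\mu$ fails to be a
peak exactly when some neighbor $\nu$ has $\Delta(\nu)\ge r+1$. Such a neighbor has $\phi_\nu=\phi_\mu$,
and hence $\rho(\nu)\ge r+1$. So the arrangements to be removed from $M_r(\mu)$ are those in the
sets $M_{\ge r+1}(\nu)$, where $\nu$ runs over the neighbors with $\rho(\nu)\ge r+1$. By Theorem
\ref{thm:strata} these sets are closed and have codimension $r$ in $M$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dense}}

We recall the description of $M$ by Strebel differentials. Fix an oriented sphere with $n$ marked points.
An \emph{arc system} $G$ is a nonempty finite set of simple arcs with ends at marked points, whose interiors
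are disjoint and contain no marked point. Loops are allowed, but each must have a marked point on either side,
and no two arcs may be isotopic. The system is \emph{proper} if each component of the complement of
the arcs is a disc containing at most one marked point.

Given a proper system and weights $a_e>0$, replace each arc $e$ by the flat strip
\[
\{(u,v)\mid u\in\RR,\ |v|\le\pi a_e\},
\]
having $e$ as its central line $v=0$. Divide each boundary line into two half-lines at $u=0$. Whenever two
ends of arcs are consecutive around a marked point, glue the facing half-lines isometrically.
The half-strips at the $i$th marked point form a half-infinite cylinder of circumference $2\pi m_i$,
where $m_i$ is the sum of the weights of the ends at that point. Closing each cylinder by a marked point
gives a marked Riemann sphere $X(G,a)$. A marked point lying on no arc has $m_i=0$, and is placed where
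the strips around its disc meet. Rescaling $a$ does not change $X(G,a)$.

\begin{theorem}[Strebel, Harer, Mumford, Thurston; see \cite{Ha} and {\cite[Section 3]{Mo}}]\label{thm:hmt}
Consider the isotopy classes of weighted proper arc systems with $\sum_im_i=1$. Give them the topology of the
arc complex, in which an arc is deleted when its weight becomes zero. Then
$(G,a)\mapsto(X(G,a),(m_1,\ldots,m_n))$ is a homeomorphism onto the product of the Teichm\"uller space and
the closed simplex $\Sigma=\{m\in\RR_{\ge0}^n\mid\sum_im_i=1\}$.
\end{theorem}

\begin{lemma}\label{lem:loopless}
The points $X(G,a)$ for which $G$ has no loops, every marked point lies on an arc, and all weights are integers,
are dense in $M$.
\end{lemma}

\begin{proof}
Fix a point of the Teichm\"uller space. Theorem \ref{thm:hmt} attaches to each $m\in\Sigma$ a weighted
system representing it. Let $\lambda_i(m)$ be the total weight of its loops at the $i$th marked point.
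The function $\lambda_i$ is continuous, and $0\le\lambda_i(m)\le m_i$.

For each $m$, some $\lambda_i(m)$ vanishes. Indeed, if there are loops, choose an open disc bounded by a loop
and containing as few marked points as possible. A loop at one of these points would bound a disc with fewer.

Suppose that no $m$ makes all the $\lambda_i$ vanish. Then $m\mapsto\lambda(m)/\sum_i\lambda_i(m)$ is a continuous
map $\Sigma\to\partial\Sigma$ that sends each proper face into itself. Its restriction to $\partial\Sigma$ is
both null-homotopic and homotopic to the identity, which is impossible. (This is a form of the
Knaster--Kuratowski--Mazurkiewicz argument.)

So our point is represented by a system without loops. Join each marked point lying on no arc to a marked point
on the boundary of its disc, by an arc of small weight. This creates no loop. Then perturb the weights to
rational numbers and rescale. By Theorem \ref{thm:hmt}, the point of $M$ moves as little as we wish.
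\end{proof}

\begin{lemma}\label{lem:approx}
Every point $X=X(G,a)$ as in Lemma \ref{lem:loopless} lies in the closure of $E$.
\end{lemma}

\begin{proof}
Identify $X$ with $\PP^1$ so that the marked points $z_1,\ldots,z_n$ are finite. We first construct branched
coverings that fix the $z_i$ and are conformal off a small set.

On the cylinder at $z_i$, use flat coordinates $u>0$ and $v\in\RR/2\pi m_i\ZZ$, with $u+\ii v$ holomorphic.
Choose an orientation-preserving homeomorphism $\chi$ of $\PP^1$ that fixes the $z_i$, is a diffeomorphism
elsewhere, and satisfies
\[
\chi(u,v)=z_i+\exp(-u-\ii v/m_i)\qquad\text{for large }u
\]
on each cylinder. It is quasiconformal.

Let $e$ be an arc, with ends $z_i$ and $z_j$. Here $i\ne j$, since $G$ has no loops. Let $\gamma_e(u)$ be the image under
$\chi$ of the point $(u,0)$ of the strip of $e$. Then $\gamma_e(u)=z_i+c\exp(-u)$ for $u\gg0$ and
$\gamma_e(u)=z_j+c'\exp(u)$ for $u\ll0$, with nonzero constants $c,c'$. Any two smooth arcs crossing a compact annulus
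and agreeing near its boundary differ by a diffeomorphism that is the identity near the boundary. So there is an
orientation-preserving diffeomorphism
\[
\chi_e\colon\RR\times(\RR/2\pi\ZZ)\to\PP^1\setminus\{z_i,z_j\},\qquad\chi_e(u,0)=\gamma_e(u),
\]
equal to $z_i+c\exp(-u-\ii v)$ for $u\gg0$ and to $z_j+c'\exp(u+\ii v)$ for $u\ll0$. It is quasiconformal, and
conformal for large $|u|$.

For an integer $N\ge2$, cut $X$ along each central line and insert the strip
$\RR\times[0,2\pi(N-1)a_e]$. The result is $X(G,Na)$, which we identify with $X$ by scaling by $1/N$.
Define $F_N\colon X\to\PP^1$ to be $\chi$ on the old part and $\chi_e$ on the strip inserted along $e$.
The definitions agree on the seams. So $F_N$ is a branched covering of degree $1+(N-1)\sum_ea_e$. It fixes
$z_i$ with local degree
\[
\mu_i=1+(N-1)m_i\ge2,
\]
and it is a local homeomorphism elsewhere.

Next we let the critical values vary. Choose smooth functions $\beta_i$ with disjoint compact supports in $\CC$,
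with $\beta_i=1$ near $z_i$. For small $\eta>0$, let $\Omega$ be the closed polydisc
$\{w\in\CC^n\mid|w_i-z_i|\le\eta\text{ for all }i\}$. For $w\in\Omega$ the maps
\[
\tau_w(z)=z+\sum_i(w_i-z_i)\beta_i(z)
\]
are uniformly quasiconformal diffeomorphisms with $\tau_w(z_i)=w_i$. They are conformal outside a fixed compact
set that contains no $z_i$.

The dilatation of $\tau_w\circ F_N$ is thus bounded independently of $N$ and $w$. Moreover, there is a constant $C$,
independent of $N$ and $w$, such that this map is conformal on the parts $|u|>C$ of the inserted strips.
After scaling by $1/N$, the rest of $X$ lies within flat distance $O(1/N)$ of the union of the boundary lines of the
strips and the segments $u=0$. Its spherical area therefore tends to zero.

By the measurable Riemann mapping theorem \cite{Ah}, we can write
\[
\tau_w\circ F_N=\phi_{N,w}\circ\psi_{N,w},
\]
where $\phi_{N,w}$ is rational and $\psi_{N,w}$ is a quasiconformal homeomorphism fixing $0$, $1$ and $\infty$.
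The map $\psi_{N,w}$ depends continuously on $w$. Normalized quasiconformal maps of bounded dilatation converge
uniformly to the identity when their Beltrami coefficients tend to zero in measure. Hence
$\psi_{N,w}$ tends to the identity as $N\to\infty$, uniformly in $w$.

For large $N$, the map $w\mapsto(\psi_{N,w}(z_i))_i$ therefore sends $\Omega$ into itself. Let $w$ be a fixed point
given by Brouwer's theorem, and put $\phi=\phi_{N,w}$. Then $\phi(w_i)=\tau_w(F_N(z_i))=w_i$, with local degree $\mu_i$.
For the arrangement $(w_1,\ldots,w_n)$ we get $\mu^\phi=\mu$. Since $\sum_im_i=2\sum_ea_e$, we have
\[
r_\phi=n+(N-1)\sum_im_i-2-2(N-1)\sum_ea_e=n-2 .
\]
By Theorem \ref{thm:balls}(1) this arrangement belongs to $E$. As $\eta$ is arbitrarily small, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
By Theorem \ref{thm:balls}(2), each $\mu$ contributes finitely many points to $E$. Density follows from Lemmas
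\ref{lem:loopless} and \ref{lem:approx}.
\end{proof}

\section{Application}\label{sec:app}

Theorem \ref{thm:values} completes the list, begun in \cite[Section 2]{WY}, of the multiplicities that determine
their exponents.

\begin{cor}
The exponents of $(\AAA,\mu)$ are independent of $\AAA$ if and only if $\rho(\mu)\le1$, or $\rho(\mu)=2$ and
$|\mu|$ is odd.
\end{cor}

Next we refine Abe's bound. For an arrangement $\AAA$ over a field of characteristic zero, let $\td(\AAA)$ be the
transcendence degree over $\QQ$ of the field generated by its cross-ratios.

\begin{cor}\label{cor:td}
If $\rho(\mu)\ge0$, then $\Delta_\AAA(\mu)\le n-2-\td(\AAA)$. For every $r$ with $1\le r\le\rho(\mu)$ and
$r\equiv|\mu|\pmod2$, equality holds for some $\AAA\in M_r(\mu)$.
\end{cor}

\begin{proof}
The field generated by the coefficients of the $\alpha_i$ embeds in $\CC$, and exponents are unchanged by field
extension. So we may work over $\CC$. Put $r=\Delta_\AAA(\mu)$. The closed set $M_{\ge r}(\mu)$ is defined over $\QQ$,
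since the matrices $T_r$ are. Its dimension is at most $n-2-r$ by Theorem \ref{thm:strata}. Hence
$\td(\AAA)\le n-2-r$. For $r\ge1$, a $\overline\QQ$-generic point of a component of $M_r(\mu)$ gives equality.
\end{proof}

\begin{cor}
Let $\BBB$ be a central arrangement in $\CC^3$ with characteristic polynomial $(t-1)(t-a)(t-b)$, where $a\le b$ are
integers. Suppose that its Ziegler restriction $(\AAA,\mu)$ to one of its planes has $n\ge3$ lines and
$\rho(\mu)\ge0$. If $b-a\ge n-3-\td(\AAA)$, then $\BBB$ is free.
\end{cor}

\begin{proof}
We have $a+b=d_1+d_2$. By \cite{Y}, $ab\ge d_1d_2$, with equality exactly when $\BBB$ is free. So if $\BBB$ is not
free, then $\Delta(\mu)\ge b-a+2\ge n-1-\td(\AAA)$. This contradicts Corollary \ref{cor:td}.
\end{proof}

When $\td(\AAA)=0$ this is the criterion given by Abe's bound \cite{A}.

The case of equality in Abe's bound can be made combinatorial. Hlushchanka \cite[Theorem 2]{Hl}, completing
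\cite{CGNPP}, gave a bijection between the conjugacy classes of critically fixed rational maps of degree at least two
and the connected graphs in the sphere with at least one edge and no loops. Here multiple edges are allowed, and graphs
are taken up to orientation-preserving homeomorphism. Vertices of valence $m$ correspond to critical points of local
degree $m+1$.

\begin{cor}\label{cor:graph}
Suppose that all $\mu_i\ge2$ and that $2\max\mu\le|\mu|$. Up to linear isomorphism and reordering of the lines, the
multiarrangements $(\AAA,\mu)$ with $\Delta_\AAA(\mu)=n-2$ correspond bijectively to the connected loopless graphs in the
sphere with valences $\mu_1-1,\ldots,\mu_n-1$.
\end{cor}

\begin{proof}
Let $\Delta_\AAA(\mu)=n-2$. We have $\rho(\mu)\ge0$, so $\phi=\phi_\mu$ is not trivial. By Theorem \ref{thm:balls},
\[
n-2+|\mu-\mu^\phi|=r_\phi\le\rho(\mu^\phi)\le n-2 .
\]
Thus $\mu^\phi=\mu$ and $\sum_i(\mu_i-1)=2\deg\phi-2$. By the Riemann--Hurwitz formula, $\phi$ is critically fixed with
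critical set $\AAA$. Conversely, a critically fixed map $\phi$ with these local degrees has $r_\phi=n-2$ on its critical set,
and it equals $\phi_\mu$ by Lemma \ref{lem:ball}. Now apply Hlushchanka's bijection.
\end{proof}

\begin{example}
The Coxeter arrangement of type $I_2(n)$ with $\mu=(3,\ldots,3)$ has exponents $(n+1,2n-1)$ by \cite{T}. The only connected
graph with $n$ vertices of valence two is the cycle. Hence no other arrangement of $n$ lines has these exponents
for this multiplicity.
\end{example}

\begin{remark}
Theorem \ref{thm:values} fails in characteristic $p$. For three lines defined over $\mathbb{F}_p$ and $\mu=(p,p,p)$, the
derivation $x^p\partial_x+y^p\partial_y$ gives $\Delta(\mu)=p$, whereas $\rho(\mu)=1$. See \cite{TU} for the exponents of three lines in that setting.
\end{remark}

\begin{remark}
We have not determined the number of components of the loci $M_r(\mu)$ of positive dimension. By Theorem \ref{thm:strata} their
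irreducible components are disjoint. We expect $M_r(\mu)$ to be irreducible when $r<k-2$, but we have no proof.
Our results also give no closed formula for $\Delta_\AAA$ on a prescribed arrangement, a problem that is open already for type $B_2$
\cite{Ma2}.
\end{remark}

\end{document}
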